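# Exact non-resonance conditions for time-periodic wave equations on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmit and Recke proved the Fredholm alternative for the general linear one-dimensional wave equation, with time-periodic coefficients and Robin boundary conditions, under a sufficient pointwise non-resonance condition. We give a necessary and sufficient condition, in every space $C^s$, $s\ge0$: the damping along reflected rays, corrected by $s$ times their expansion rate, must have non-zero mean for every invariant measure of the ray return map. We also characterize when weak solutions inherit the regularity of the forcing. When the Fredholm alternative holds, we compute the exact regularity threshold and show that it is sharp for generic smooth forcing. The threshold is infinite for every irrational rotation number. Finally, we gain one derivative in the smooth dependence theorem.

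## 1. The problem and previous results

Let $\mathbb T=\mathbb R/T\mathbb Z$ and $\Omega=[0,1]\times\mathbb T$. We consider the real problem
$$Lw:=w_{tt}-a^2w_{xx}+a_1w_t+a_2w_x+a_3w=f\quad\text{on }\Omega,\tag{1}$$
$$w_x(0,t)=r_0(t)w(0,t),\qquad w_x(1,t)=r_1(t)w(1,t).\tag{2}$$
Throughout, for some $m\in\{0,1,\dots,\infty\}$,
$$0<a\in C^{m+1}(\Omega),\qquad a_1,a_2,a_3\in C^m(\Omega),\qquad r_0,r_1\in C^m(\mathbb T).\tag{3}$$
For $s=k+\alpha$ with $k\ge0$ an integer and $0\le\alpha<1$, $C^s$ means $C^k$ if $\alpha=0$ and the Hölder space $C^{k,\alpha}$ otherwise. Its norm is $\|\cdot\|_s$.

A *weak solution* is a function $w\in C^1(\Omega)$ satisfying (2), and satisfying (1) in distributions. This is the distributional form of the definition by characteristics in [1]. For $0\le s\le m$ let
$$L_s:\{w\in C^{s+1}(\Omega): Lw\in C^s(\Omega),\ w\text{ satisfies (2)}\}\to C^s(\Omega)$$
be the restriction of $L$, with the graph norm on its domain.

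Let $\gamma_t$ be the ray that leaves $(0,t)$ with velocity $a$, is reflected at $x=1$, and returns with velocity $-a$. Let $\phi(t)$ be its arrival time at $x=0$. Then $\phi$ induces an orientation-preserving $C^{m+1}$ diffeomorphism of $\mathbb T$. Put
$$D(t)=\frac12\int_{\gamma_t}\Big(a_1\,dt-\frac{a_2}{a^2}\,dx\Big),\qquad q=e^{D},\qquad Bv=q\cdot(v\circ\phi).$$
For $n\in\mathbb Z$ write $B^nv=q_n\cdot(v\circ\phi^n)$ and set
$$Q_n^s=q_n\,\big((\phi^n)'\big)^s,\qquad\text{so that}\qquad Q^s_{n+l}(t)=Q_n^s(t)\,Q_l^s(\phi^nt).$$

**Previous results.** In this notation, the non-resonance conditions of Kmit and Recke [1] have the form
$$Q_1^l(t)\,b(\phi t)/b(t)\ne1\quad\text{for all }t.\tag{P$_l$}$$
Here $b$ is one of two explicit positive functions, depending on the end at which the round trip starts. For $x=0$ it is $a(0,\cdot)^{-1/2}$. They assume that $\int_0^Ta(j,t)r_j(t)\,dt\neq0$ for $j=0$ or $j=1$, and prove the following.

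* If $a\in C^2$, $a_1,a_2,r_0,r_1\in C^1$ and $(\mathrm P_0)$ holds, then $L_0$ is Fredholm of index zero. This is their main theorem.
* Under $(\mathrm P_0),\dots,(\mathrm P_k)$, with $m=k$ and $f\in C^k$, weak solutions are in $C^{k+1}$. They obtain $C^\infty$ regularity when $a$ is independent of $t$.
* If also the kernel is trivial, the solution is a $C^i$ function of a parameter in the data, with values in $C^{k-i}$, for $i\le k$.

Later work concerns first-order systems. The paper [2] gives similar sufficient conditions, and examples showing that they cannot simply be dropped. Kmit and Klyuchnyk [3, Theorem 1.2] prove the Fredholm alternative in $C^0$ when some power of the boundary transport operator is a contraction. In [3, §3.1] the pointwise condition is also asserted to be necessary for unique solvability of the boundary functional equation of a $2\times2$ system. Example 1 below shows that it is not.

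The most recent work [4] treats regularity for linear and nonlinear integro-differential systems, with one pointwise condition per derivative. Its Remark 2.2 notes that these explicit conditions are only sufficient, and proposes a hierarchy of iterated conditions to approximate the non-resonant region. We determine this region exactly for (1)–(2). We do not treat general systems or nonlinear equations.

## 2. Results

Define the compact interval
$$\Sigma_s=\Big\{\int_{\mathbb T}(D+s\log\phi')\,d\mu:\ \mu\text{ is a }\phi\text{-invariant probability measure}\Big\}$$
and the condition
$$\text{for every }t\in\mathbb T\text{ there is }n\in\mathbb Z\text{ with }Q_n^s(t)<1.\tag{U$_s$}$$

**Theorem 1 (Fredholm property).** Let $0\le s\le m$.

(a) $L_s$ has finite-dimensional kernel and closed range if and only if $(\mathrm U_s)$ holds.

(b) The following are equivalent:

1. $L_s$ is Fredholm;
2. $L_s$ is Fredholm of index zero;
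3. $0\notin\Sigma_s$;
4. for some $n\ge1$, $Q_n^s(t)\ne1$ for all $t$.

The criterion is explicit. If $\phi$ has irrational rotation number, it has a unique invariant probability measure $\mu$, and the criterion is $\int D\,d\mu\ne0$ for every $s$. Otherwise let $P$ be the set of periodic points and $p$ their common minimal period. The criterion then says that the numbers
$$\log Q_p^s(e)=\sum_{j=0}^{p-1}D(\phi^je)+s\log(\phi^p)'(e),\qquad e\in P,\tag{4}$$
are all positive or all negative.

When $0\notin\Sigma_0$, define
$$s_*=\inf\{s>0:\ \text{(4) vanishes for some }e\in P\}\in(0,\infty].$$
In particular, $s_*=\infty$ if the rotation number is irrational.

Say that $(\mathrm R_s)$ holds if every weak solution with $f\in C^s(\Omega)$ belongs to $C^{s+1}(\Omega)$.

**Theorem 2 (regularity).**

(a) Let $0<s\le m$. Then $(\mathrm R_\sigma)$ holds for all $\sigma\in(0,s]$ if and only if $(\mathrm U_\sigma)$ holds for all $\sigma\in(0,s]$.

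(b) Let $0\notin\Sigma_0$ and $0<s\le m$. Then
$$(\mathrm R_s)\iff L_s\text{ is Fredholm}\iff s<s_*.$$

(c) Let $m=\infty$, $0\notin\Sigma_0$ and $s_*<\infty$. For a residual set of $f$ in the Fréchet space $\mathcal F=C^\infty(\Omega)\cap\operatorname{ran}L_0$, no weak solution belongs to $C^{s+1}$ for any $s>s_*$.

**Theorem 3 (dependence on the data).** Let $k\ge0$ be an integer. Let the data depend on $\varepsilon\in[0,1]$, with $a>0$ of class $C^{k+1}$ and $a_1,a_2,a_3,r_0,r_1,f$ of class $C^k$, jointly in all variables. Suppose that at $\varepsilon=0$ we have $0\notin\Sigma_0$, $k<s_*$ and $\ker L_0=0$. Then for $\varepsilon$ in some interval $E=[0,\varepsilon_0]$, $\varepsilon_0>0$, there is a unique weak solution $w^\varepsilon$, and
$$(\varepsilon\mapsto w^\varepsilon)\in C^i\big(E;C^{k+1-i}(\Omega)\big),\qquad 0\le i\le k.$$

**What is new.** Taking logarithms in $(\mathrm P_l)$ and integrating against invariant measures gives $0\notin\Sigma_l$. So the hypotheses of [1] imply ours. The improvements are these.

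* The conditions in Theorems 1 and 2 are necessary as well as sufficient, and cover all real orders $s\ge0$. The implication $4\Rightarrow2$ at $s=0$ is the analogue for (1)–(2) of [3, Theorem 1.2].
* For smooth data and any irrational rotation number, the single condition $\int D\,d\mu\ne0$ gives $C^\infty$ regularity, with no Diophantine assumption. By contrast, $(\mathrm P_l)$ fails for all large $l$ unless $\phi'\equiv1$.
* The integral condition on $r_0,r_1$ is removed, so the Neumann problem is included. The Fredholm alternative needs only $a\in C^1$ and continuity of the other coefficients.
* Theorem 3 gains one derivative over [1], under weaker hypotheses.

**Example 1.** Let $a=a(x)$. Then $\phi(t)=t+\ell$ with $\ell=2\int_0^1dx/a$. If $\ell/T$ is irrational, averaging $D$ shows that $L_s$ is Fredholm exactly when
$$\iint_\Omega \frac{a_1}{a}\,dx\,dt\neq0 .$$
For $w_{tt}-w_{xx}+(\delta+\cos t)w_t=f$ with $T=2\pi$, we have $D(t)=\delta+\sin 1\,\cos(t+1)$. Condition $(\mathrm P_0)$ requires $|\delta|>\sin1$. The exact condition is $\delta\neq0$. For every such $\delta$, a positive or negative power of $B$ is a contraction on $C^0$, so $I-B$ is invertible.

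**Example 2.** Let $T=2$, $a_2=0$, and
$$a=\exp\big(\kappa(\cos^2\pi x-\cos^2\pi t)\cos\pi x\sin\pi t\big),\qquad a_1=\delta+2\beta\cos\pi x\cos\pi t .$$
Integration along the rays for $\kappa=0$ gives $\phi(t)=t+2-\frac\kappa2\sin\pi t+O(\kappa^2)$ in $C^1$. So for small $\kappa>0$ there are exactly two periodic points. They are $0$ and $1$, because $a=1$ on the broken lines $\cos\pi x=\pm\cos\pi t$. On these two rays,
$$D=\delta\pm\beta,\qquad\log\phi'=-\int_\gamma \frac{a_t}{a}\,dt=\mp\frac{\pi\kappa}2.$$
Hence $L_s$ is Fredholm exactly when $|\pi\kappa s/2-\beta|<|\delta|$. Every bounded open interval in $(0,\infty)$ therefore occurs as the set of Fredholm orders of a problem with analytic coefficients. For constant damping ($\beta=0$, $\delta\ne0$) the regularity threshold is $s_*=2|\delta|/(\pi\kappa)$.

**Method and credit.** We treat $x$ as the evolution variable, a classical device in one space dimension. This reduces $L_s$ to $I-B$ modulo a compact operator, in a way that transfers necessary conditions as well as sufficient ones. Compactness of the coupling between different characteristic families goes back to [5] and is also used in [1–3]. Circle maps were used for wave equations in [6, 7].

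Weighted shift operators have a well-developed theory: see [8], and [9, 10] for Hölder and $C^n$ spaces. Section 4 overlaps with that theory, and we include proofs of the statements we need. Condition $(\mathrm U_s)$ and the test functions in Lemma 5 follow an idea of Mañé [11].

We use the following standard facts.

* An operator is *upper semi-Fredholm* if it has closed range and finite-dimensional kernel. An a priori estimate with a compact remainder implies this property. For such an operator, a bounded sequence whose images tend to zero has a convergent subsequence. The property and the index, possibly $-\infty$, are stable under compact and under small perturbations [12, Ch. IV, §5].
* An orientation-preserving circle homeomorphism without periodic points is uniquely ergodic. Otherwise all periodic points have the same minimal period $p$, invariant measures are carried by $P$, and the limits $e^\pm(t)=\lim_{j\to\infty}\phi^{\pm pj}(t)\in P$ exist. For $t\notin P$ they are the ends of the component of $\mathbb T\setminus P$ containing $t$ [13, Ch. 11].
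* $(C^k,C^{k+1})_{\alpha,\infty}=C^{k+\alpha}$ for $0<\alpha<1$ [14, Ch. 1].

## 3. Reduction to the circle

Let $\Lambda=\operatorname{diag}(\lambda_j)\in C^{m+1}(\Omega)$ have pairwise distinct real entries at every point, and let $A\in C^m(\Omega)$ be a matrix function. Consider
$$\partial_xU+\Lambda\partial_tU=AU+F,\qquad U(0,\cdot)=G.\tag{5}$$
Let $\tau_j(\xi;x,t)$ solve $\partial_\xi\tau_j=\lambda_j(\xi,\tau_j)$, $\tau_j(x;x,t)=t$. Put
$$c_j(\xi;x,t)=\exp\int_\xi^xA_{jj}(\eta,\tau_j(\eta;x,t))\,d\eta,\qquad(\Phi G)_j(x,t)=c_j(0;x,t)\,G_j(\tau_j(0;x,t)).$$
Then $\tau_j\in C^{m+1}$, $\partial_t\tau_j>0$ and $c_j\in C^m$.

**Lemma 1.** Let $0\le s\le m$.

(a) For continuous $G,F$, problem (5) has a unique continuous solution, and $\|U\|_s\le C(\|G\|_s+\|F\|_s)$.

(b) For $F=0$, the operator $K_0G=(U-\Phi G)(1,\cdot)$ is compact on $C^s(\mathbb T)$. It is bounded from $C^k$ to $C^{k+1}$ for integers $0\le k<m$.

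*Proof.* (a) Straightening the $C^1$ vector fields $\partial_x+\lambda_j\partial_t$ shows that a continuous $U$ solves (5) in distributions exactly when it solves it along characteristics. This means
$$U=\Phi G+VU+\mathcal IF,\qquad(\mathcal IF)_j(x,t)=\int_0^xc_j(\xi;x,t)F_j(\xi,\tau_j(\xi;x,t))\,d\xi,$$
where $VU=\mathcal I(A^{\rm off}U)$ and $A^{\rm off}$ is the off-diagonal part of $A$.

For an integer $k\le m$ let $Y_k=C([0,1];C^k(\mathbb T))$. We have
$$\|VU(x,\cdot)\|_k\le C\int_0^x\|U(\xi,\cdot)\|_k\,d\xi.$$
Hence $\|V^n\|\le C^n/n!$, and $I-V$ is invertible on $Y_k$. The equation expresses $x$-derivatives through $t$-derivatives, so $U\in C^k(\Omega)$ with the stated bound. Interpolation gives the bound for non-integer $s$.

(b) We have $U-\Phi G=(I-V)^{-1}V\Phi G$. Each $t$-derivative of order at most $k$ of $(V\Phi G)_j$ is a finite sum of terms
$$\int_0^xb(\xi,x,t)\,G_l^{(i)}(\vartheta(\xi,x,t))\,d\xi,\qquad\vartheta=\tau_l\big(0;\xi,\tau_j(\xi;x,t)\big),$$
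with $l\ne j$, $i\le k$ and $b\in C^{m-k}$. Since $\partial_\xi\vartheta=(\lambda_j-\lambda_l)\,\partial_t\tau_l\ne0$, such a term equals
$$\int_{\vartheta(0,x,t)}^{\vartheta(x,x,t)}\tilde b(y,x,t)\,G_l^{(i)}(y)\,dy,\qquad\tilde b\in C^{m-k}.\tag{6}$$
For $\|G\|_k\le1$ these functions of $(x,t)$ are bounded and equicontinuous. By the Arzelà–Ascoli theorem, $V\Phi:C^k\to Y_k$ is compact.

If $k<m$, we can differentiate (6) once more in $t$, so $V\Phi:C^k\to Y_{k+1}$ is bounded. This proves the last assertion, which also gives compactness on $C^s$ for $k<s<k+1$. ∎

**Lemma 2.** Let $0\le s\le m$, $h\in C^{s+1}(\mathbb T)$, $h_1\in C^s(\mathbb T)$ and $f\in C^s(\Omega)$. There is a unique $w\in C^1(\Omega)$ with $Lw=f$, $w(0,\cdot)=h$ and $w_x(0,\cdot)=h_1$. It satisfies
$$\|w\|_{s+1}\le C(\|h\|_{s+1}+\|h_1\|_s+\|f\|_s).$$
The same holds with data at $x=1$.

*Proof.* Put $d_\pm=\frac12(a_1\mp a_2/a)$. For continuous $y,z$ put $u_\pm=a^{-1/2}(y\mp az)$, and define
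$$\mathcal E_\pm=(\partial_t\pm a\partial_x)u_\pm+d_+u_++d_-u_-+\tfrac12\Big(\frac{a_t}a\pm a_x\Big)u_\mp .$$
The product rule gives, in distributions,
$$\sqrt a\,\mathcal E_\pm=y_t-a^2z_x+a_1y+a_2z\pm a(y_x-z_t).\tag{7}$$
Consider the system
$$\mathcal E_\pm=a^{-1/2}(f-a_3w),\qquad w_x=\frac{u_--u_+}{2\sqrt a}\tag{8}$$
for $U=(u_+,u_-,w)$, with the data given by $(y,z,w)=(h',h_1,h)$ at $x=0$. It has the form (5), with $\Lambda=\operatorname{diag}(1/a,-1/a,0)$ and $A_{\pm\pm}=\mp d_\pm/a$.

By (7), any solution $w$ of the Cauchy problem gives a solution of (8), with $y=w_t$ and $z=w_x$. This proves uniqueness.

Conversely, a continuous solution of (8) satisfies $w_x=z$ and $y_x=z_t$. So for smooth $\psi(t)$, the integral $\int(y\psi+w\psi')\,dt$ is independent of $x$. It vanishes at $x=0$. Thus $w_t=y$, and (7) gives $Lw=f$. Lemma 1 bounds $w,w_t,w_x$ in $C^s$. For data at $x=1$, replace $x$ by $1-x$. ∎

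Let $S(h,f)$ be the solution in Lemma 2 with $h_1=r_0h$. Let $\hat t$ be the time at which $\gamma_t$ meets $x=1$. Put
$$\rho_+(t)=\exp\Big(-\int_{\text{first leg of }\gamma_t}d_+\,dt\Big),\qquad \rho_-(t)=\exp\int_{\text{second leg of }\gamma_t}d_-\,dt.$$
Since $dx=\pm a\,dt$ on the two legs, $\rho_-/\rho_+=q$. Define
$$\Gamma w(t)=-\frac{2}{\rho_+(t)}\big[\sqrt a\,(w_x-r_1w)\big](1,\hat t\,),$$
$$Mh=\Gamma S(h,0),\qquad Nf=-\Gamma S(0,f),\qquad Jh=a(0,\cdot)^{-1/2}h'.$$
The weak solutions of (1)–(2) are exactly the functions
$$w=S(h,f)\quad\text{with}\quad h\in C^1(\mathbb T),\quad Mh=Nf.\tag{9}$$
Write $M_s$ for $M:C^{s+1}(\mathbb T)\to C^s(\mathbb T)$.

**Proposition 3.** Let $0\le s\le m$.

(a) $M=(I-B)J+K$, where $K:C^{s+1}\to C^s$ is compact. For integers $0\le k<m$, $K$ maps $C^{k+1}$ into itself.

(b) $N:C^s(\Omega)\to C^s(\mathbb T)$ has a bounded right inverse that does not depend on $s$.

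(c) If one of $L_s$, $M_s$ and $I-B:C^s\to C^s$ is upper semi-Fredholm, then all three are, and their indices agree.

(d) $(\mathrm R_s)$ holds if and only if $h\in C^1$ and $Mh\in C^s$ imply $h\in C^{s+1}$.

*Proof.* (a) For $w=S(h,0)$ the data of $u_\pm$ are $G_\pm=Jh\mp a(0,\cdot)^{1/2}r_0h$. Moreover,
$$(\Phi G)_+(1,\hat t\,)=\rho_+(t)G_+(t),\qquad(\Phi G)_-(1,\hat t\,)=\rho_-(t)G_-(\phi t).$$
Since $-2\sqrt a\,w_x=u_+-u_-$, the formula holds with
$$Kh=-(I+B)\big(a(0,\cdot)^{1/2}r_0h\big)+\rho_+^{-1}\big[(K_0G)_+-(K_0G)_-+2r_1(\sqrt a\,w)(1,\cdot)\big](\hat t\,).$$
Both assertions follow from Lemma 1(b), Lemma 2 and the compact embedding $C^{s+1}\subset C^s$.

(b) Given $g\in C^s(\mathbb T)$, solve $Lz=0$ with $z(1,\cdot)=0$ and with $z_x(1,\cdot)\in C^s$ chosen so that $\Gamma z=-g$. Then $z\in C^{s+1}$. Fix a smooth $\chi(x)$ equal to $0$ near $0$ and to $1$ near $1$. Then
$$f:=L(\chi z)=-a^2(2\chi'z_x+\chi''z)+a_2\chi'z\in C^s(\Omega).$$
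By uniqueness $S(0,f)=\chi z$, so $Nf=g$.

(c) By (9), $\ker L_s\cong\ker M_s$ and $\operatorname{ran}L_s=N^{-1}(\operatorname{ran}M_s)$. By (b), the two ranges have the same codimension, and one is closed exactly when the other is. Now use (a) and the fact that $J:C^{s+1}\to C^s$ is Fredholm of index zero.

(d) This follows from (9), (b) and Lemma 2. ∎

## 4. The operator $I-B$ and the proof of Theorem 1

Lemmas 4–7 hold for any positive $q\in C^m(\mathbb T)$ and any orientation-preserving $C^{m+1}$ diffeomorphism $\phi$, with $D=\log q$.

If $(\mathrm U_s)$ holds, compactness gives $n_0$ and $\theta<1$ such that
$$\min_{|n|\le n_0}Q_n^s(t)\le\theta\quad\text{for all }t.\tag{10}$$
Iterating,
$$\min_{|n|\le jn_0}Q_n^s(t)\le\theta^j\quad\text{for all }t\text{ and all }j\ge1.\tag{11}$$

**Lemma 4.**

(a) $0\notin\Sigma_s$ if and only if $Q_n^s\ne1$ everywhere for some $n\ge1$. In that case $(\mathrm U_s)$ holds. All intervals $\Sigma_s$ that avoid $0$ lie on the same side of $0$.

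(b) If $\phi$ has no periodic points, then $\Sigma_s=\Sigma_0$ is a single point, and $(\mathrm U_s)$ holds exactly when this point is non-zero.

(c) Otherwise $\Sigma_s$ is the convex hull of the numbers $p^{-1}\log Q_p^s(e)$, $e\in P$. Let $P^s_-$ and $P^s_+$ be the subsets of $P$ where $Q_p^s<1$ and $Q_p^s>1$, respectively. Then $(\mathrm U_s)$ holds if and only if $P=P_-^s\cup P_+^s$ and every $t$ satisfies $e^+(t)\in P_-^s$ or $e^-(t)\in P_+^s$.

*Proof.* (a) If $Q_n^s\ne1$ everywhere, then $\log Q_n^s$ has constant sign. Also $\int\log Q_n^s\,d\mu=n\int\log Q_1^s\,d\mu$ for invariant $\mu$. So $0\notin\Sigma_s$. One of $Q_n^s$ and $Q_{-n}^s$ is everywhere less than $1$, which gives $(\mathrm U_s)$.

Conversely, let $\Sigma_s\subset(-\infty,0)$. Suppose $Q_n^s(t_n)\ge1$ for infinitely many $n\ge1$. A weak limit of the measures $n^{-1}\sum_{j<n}\delta_{\phi^jt_n}$ is invariant and gives $\log Q_1^s$ a non-negative integral, a contradiction. So $Q_n^s<1$ everywhere for all large $n$. The positive case is symmetric.

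For each $n$ there is a point where $(\phi^n)'=1$. There $Q_n^s$ does not depend on $s$. This gives the last assertion.

(b) By unique ergodicity, $n^{-1}\log Q_n^s$ converges uniformly, as $|n|\to\infty$, to the only point of $\Sigma_s$. By the preceding observation this point does not depend on $s$. If it is $0$, then (11) is impossible. If it is not, (a) applies.

(c) The first assertion holds because invariant measures are carried by $P$.

If $Q_p^s(e)=1$ for some $e\in P$, then $Q_n^s(e)$ is periodic in $n$. If $e^+(t)\in P_+^s$ and $e^-(t)\in P_-^s$, then $Q_n^s(t)\to\infty$ as $n\to\pm\infty$. Both contradict (11).

Conversely, $e^+(t)\in P^s_-$ gives $Q_n^s(t)\to0$ as $n\to+\infty$, and $e^-(t)\in P_+^s$ gives $Q_n^s(t)\to0$ as $n\to-\infty$. ∎

For $s=k+\alpha$, let $|v|_s$ be $\sup|v^{(k)}|$ if $\alpha=0$, and the $\alpha$-Hölder seminorm of $v^{(k)}$ otherwise.

**Lemma 5.** For $0\le s\le m$, the operator $I-B$ is upper semi-Fredholm on $C^s(\mathbb T)$ if and only if $(\mathrm U_s)$ holds.

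*Proof of sufficiency.* Put $g=(I-B)v$ and $s'=\lceil s\rceil-1$, with the convention $\|v\|_{-1}=0$. The function $v-B^nv$ is a finite sum of terms $\pm B^jg$. Differentiating $k$ times gives, for $|n|\le n_0$,
$$v^{(k)}=Q_n^k\cdot(v^{(k)}\circ\phi^n)+g_n,\qquad\|g_n\|_\alpha\le C(\|g\|_s+\|v\|_{s'}).$$
For each $t$ choose $n$ as in (10). If $\alpha=0$, we get $|v|_s\le\theta|v|_s+C(\|g\|_s+\|v\|_{s'})$.

If $\alpha>0$, fix $\theta'\in(\theta,1)$. For $t'$ close to $t$, uniformly in $t$,
$$Q_n^k(t)\,|\phi^nt-\phi^nt'|^\alpha\le\theta'|t-t'|^\alpha.$$
Since $Q_n^k$ is Lipschitz, it follows that
$$|v^{(k)}(t)-v^{(k)}(t')|\le\big(\theta'|v|_s+C\|g\|_s+C\|v\|_k\big)|t-t'|^\alpha.$$
The remaining pairs $t,t'$ are controlled by $\|v\|_k$. In both cases,
$$\|v\|_s\le C\big(\|(I-B)v\|_s+\|v\|_{s'}\big).\tag{12}$$
The remainder is compact, or absent if $s=0$.

*Proof of necessity.* Suppose that $Q_n^s(t_0)\ge1$ for all $n\in\mathbb Z$. We construct a bounded sequence $v_\nu\in C^s$ with $|v_\nu|_s\ge1$, with $(I-B)v_\nu\to0$ in $C^s$, and with supports whose measure tends to zero. Such a sequence has no convergent subsequence, so $I-B$ is not upper semi-Fredholm.

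Fix $\zeta\in C_c^\infty(-1,1)$ with $|\zeta|_s=1$. For a point $t_*$ put $\zeta_\delta(t)=\delta^s\zeta((t-t_*)/\delta)$. As $\delta\to0$,
$$\delta^{-s}(B^{-n}\zeta_\delta)(\phi^nt_*+\delta y)\longrightarrow q_n(t_*)^{-1}\,\zeta\big(y/(\phi^n)'(t_*)\big)$$
in $C^{\lceil s\rceil}$, with uniformly bounded supports in the local coordinate $y$. Therefore
$$|B^{-n}\zeta_\delta|_s\to1/Q_n^s(t_*).\tag{13}$$
Functions with disjoint supports satisfy $|\sum f_i|_s\le2\max|f_i|_s$. Functions vanishing on some interval satisfy $\|v\|_s\le C|v|_s$.

*Case 1: $t_0$ lies in the closure of the set of non-periodic points.* Given $\nu$, choose a non-periodic $t_*$ with $Q_n^s(t_*)\ge\frac12$ for $|n|\le\nu$. Put
$$v_\nu=\sum_{|n|<\nu}(1-|n|/\nu)\,B^{-n}\zeta_\delta .$$
Take $\delta$ so small that the functions $B^{-n}\zeta_\delta$, $|n|\le\nu$, have seminorm at most $3$ and disjoint supports of total measure less than $1/\nu$. Then $1\le|v_\nu|_s\le6$. The function $(I-B)v_\nu$ is a combination of these functions with coefficients of modulus at most $1/\nu$. So $|(I-B)v_\nu|_s\le6/\nu$.

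*Case 2: $\phi^p$ is the identity near $t_0$.* Since $Q^s_{\pm p}(t_0)\ge1$, we have $q_p(t_0)=1$. Take $t_*=t_0$ and $v=\sum_{n=0}^{p-1}B^{-n}\zeta_\delta$. By the same rescaling,
$$(I-B)v=B\big((q_{-p}-1)\zeta_\delta\big)\to0\quad\text{in }C^s\text{ as }\delta\to0.$$
The other required properties follow from (13) and the disjointness of the supports. ∎

**Lemma 6.** Let $0\le s\le m$. Suppose that $(\mathrm U_s)$ holds and $0\in\Sigma_s$. Let $Z$ be a linear space with $C^\infty(\mathbb T)\subset Z\subset C^s(\mathbb T)$ and $BZ\subset Z$. Then $(I-B)Z$ has infinite codimension in $Z$.

*Proof.* By Lemma 4, $\phi$ has periodic points, and $P$ is the disjoint union of the non-empty compact sets $P_-^s$ and $P_+^s$. Choose a closest pair of points from these two sets. A shortest open arc $\mathcal A$ between them contains no periodic point. For $t\in\mathcal A$, the limits $e^\pm=e^\pm(t)$ are its two ends. Lemma 4(c) forces $e^+\in P_-^s$ and $e^-\in P_+^s$.

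Let $O$ be the finite union of the orbits of $e^+$ and $e^-$. Let $Z_O\subset Z$ consist of the functions whose derivatives of orders $0,\dots,\lfloor s\rfloor$ vanish on $O$. This subspace is $B$-invariant and has finite codimension. Each $g\in Z_O$ satisfies $|g(y)|\le C\operatorname{dist}(y,O)^s$.

Fix $t\in\mathcal A$. As $j\to\infty$,
$$q_{\pm pj}(t)^{1/j}\to q_p(e^\pm)^{\pm1},\qquad|\phi^{\pm pj}t-e^\pm|^{1/j}\to(\phi^p)'(e^\pm)^{\pm1}.$$
Since $Q_p^s(e^+)<1<Q_p^s(e^-)$, the numbers $(B^ng)(t)$ decay exponentially as $n\to\pm\infty$. Hence
$$\ell_t(g)=\sum_{n\in\mathbb Z}(B^ng)(t)$$
defines a linear functional on $Z_O$. It vanishes on $(I-B)Z_O$.

The arc $\mathcal A$ meets uncountably many orbits, and each accumulates only on $O$. Testing with smooth bump functions shows that functionals $\ell_t$ from distinct orbits are linearly independent. So $(I-B)Z_O$ has infinite codimension in $Z_O$. Since $Z/Z_O$ is finite-dimensional, the claim follows. ∎

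**Proof of Theorem 1.** Part (a) follows from Proposition 3(c) and Lemma 5.

In (b), $3\Leftrightarrow4$ is Lemma 4(a), and $2\Rightarrow1$ is trivial. If $L_s$ is Fredholm, so is $I-B$ on $C^s$. Then $(\mathrm U_s)$ holds, and Lemma 6 with $Z=C^s$ gives $0\notin\Sigma_s$. So $1\Rightarrow3$.

Assume 4. If $Q_n^s<1$ everywhere, the same is true for the weight $zq$, $0<z\le1$. By Lemma 5, the operators $I-zB$, $0\le z\le1$, form a path of upper semi-Fredholm operators starting at $I$. So $I-B$ has index zero. If $Q_n^s>1$ everywhere, apply this to $B^{-1}$ and use $I-B=-B(I-B^{-1})$. Proposition 3(c) now gives 2. ∎

## 5. Proof of Theorem 2

**Lemma 7.** Let $m\ge1$ and $0<s\le1$, and assume $(\mathrm U_\sigma)$ for all $\sigma\in(0,s]$. If $v\in C^0(\mathbb T)$ and $(I-B)v\in C^s$, then $v\in C^s$.

*Proof.* For every $n\in\mathbb Z$ we have $v-B^nv\in C^s$, and $q_n$ is Lipschitz. Hence
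$$|v(t)-v(t')|\le q_n(t)\,|v(\phi^nt)-v(\phi^nt')|+C_n|t-t'|^s.\tag{14}$$
Let $W$ be the open set of points near which $v$ is $s$-Hölder, meaning Lipschitz if $s=1$. By (14), $\phi(W)=W$.

*Step 1: every periodic point $e$ with $q_p(e)=1$ lies in $W$.* By Lemma 4(c), $Q_p^s(e)\ne1$, so $(\phi^p)'(e)\neq1$. For $n=p$ or $n=-p$, the map $\phi^n$ is therefore a contraction of a small interval around $e$.

Since $q_n$ is Lipschitz and $q_n(e)=1$, the products $q_{nj}$, $j\ge0$, are uniformly bounded on this interval. Iterating (14) there and summing a geometric series gives
$$|v(t)-v(t')|\le C|v(\phi^{nj}t)-v(\phi^{nj}t')|+C|t-t'|^s,$$
with $C$ independent of $j$. The first term tends to zero because $v$ is continuous at $e$.

*Step 2: for every $t\notin W$ there is $n$ with $Q_n^0(t)<1$ and $Q_n^s(t)<1$.* If there are no periodic points, $n^{-1}\log Q_n^0$ and $n^{-1}\log Q_n^s$ have the same non-zero limit by Lemma 4(b), and the claim follows.

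Otherwise $e^\pm(t)\notin W$, since the complement of $W$ is closed and invariant. By Step 1 and Lemma 4(c), the affine functions $\sigma\mapsto\log Q_p^\sigma(e^\pm(t))$ have no zero in $[0,s]$. By Lemma 4(c) again, either $e^+(t)\in P_-^0\cap P_-^s$ or $e^-(t)\in P_+^0\cap P_+^s$. Take $n$ large and positive in the first case, and large and negative in the second.

*Step 3: $v$ is $s$-Hölder.* For $\eta>0$ put
$$H_\eta=\sup_{t,t'}\frac{|v(t)-v(t')|}{|t-t'|^s+\eta}<\infty .$$
By Step 2 and compactness, there are $\theta<1$, $C$ and a finite set of integers with the following property. Every sufficiently close pair $t,t'$ either satisfies $|v(t)-v(t')|\le C|t-t'|^s$, or satisfies
$$q_n(t)\le\theta,\qquad q_n(t)\,|\phi^nt-\phi^nt'|^s\le\theta|t-t'|^s$$
for some $n$ in that set. In the second case, (14) gives
$$|v(t)-v(t')|\le\theta H_\eta(|t-t'|^s+\eta)+C_n|t-t'|^s.$$
Pairs that are not close are controlled by $\|v\|_0$. Thus $H_\eta\le\theta H_\eta+C'$ with $C'$ independent of $\eta$. Let $\eta\to0$. This finishes the proof for $s<1$.

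*Step 4: $s=1$.* We know that $v$ is Lipschitz. Let $\omega(t)$ be the difference between the upper and lower limits of $(v(t')-v(t''))/(t'-t'')$ as $t',t''\to t$, $t'\ne t''$. The function $\omega$ is bounded.

Since $q_n$, $\phi^n$ and $v-B^nv$ are $C^1$, we have $\omega(t)=Q_n^1(t)\,\omega(\phi^nt)$. By (11), $\omega\equiv0$. So $v$ is strictly differentiable everywhere, and hence $v\in C^1$. ∎

**Proof of (a).** Suppose $(\mathrm R_\sigma)$ holds, with $\sigma>0$. By Proposition 3(d), the Banach space $\{h\in C^1:Mh\in C^\sigma\}$ equals $C^{\sigma+1}$. The open mapping theorem gives
$$\|h\|_{\sigma+1}\le C(\|Mh\|_\sigma+\|h\|_1).$$
So $M_\sigma$ is upper semi-Fredholm, and $(\mathrm U_\sigma)$ follows from Proposition 3(c) and Lemma 5.

Conversely, assume $(\mathrm U_\sigma)$ for $\sigma\in(0,s]$. It suffices to prove $(\mathrm R_s)$, since the same argument applies to smaller orders. Let $h\in C^1$ and $Mh\in C^s$.

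Suppose we know that $h\in C^{k+1}$ for an integer $0\le k<s$. Then $k+1\le m$. Put $s_1=\min(s,k+1)$ and $v=Jh\in C^k$. By Proposition 3(a),
$$(I-B)v=Mh-Kh\in C^{s_1}.$$
Differentiate $k$ times. The terms containing derivatives of $v$ of order less than $k$ are $C^1$, so
$$v^{(k)}-Q_1^k\cdot(v^{(k)}\circ\phi)\in C^{s_1-k}.$$
Condition $(\mathrm U_\sigma)$ for the weight $Q_1^k$ is condition $(\mathrm U_{k+\sigma})$ for $q$. So Lemma 7 applies and gives $h\in C^{s_1+1}$. Starting from $k=0$, we reach $h\in C^{s+1}$ in finitely many steps. Proposition 3(d) gives $(\mathrm R_s)$. ∎

**Proof of (b).** We first show that $0\notin\Sigma_s$ exactly when $s<s_*$. Without periodic points this is Lemma 4(b), so suppose $P\ne\emptyset$.

If $s<s_*$, the affine functions (4) keep their common sign on $[0,s]$, so $0\notin\Sigma_s$. Conversely, if $0\notin\Sigma_s$, they have the same sign at $0$ and at $s$, by Lemma 4(a). Since $P$ is compact, none of them vanishes on some interval $[0,s+\eta]$ with $\eta>0$. So $s<s_*$.

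By Theorem 1, $L_s$ is therefore Fredholm exactly when $s<s_*$. In that case $(\mathrm U_\sigma)$ holds on $(0,s]$, and (a) gives $(\mathrm R_s)$. Finally, $(\mathrm R_s)$ implies $\ker L_s=\ker L_0$ and $\operatorname{ran}L_s=C^s\cap\operatorname{ran}L_0$. Since $L_0$ is Fredholm, so is $L_s$. ∎

**Proof of (c).** We first show that $(\mathrm U_s)$ holds for all $s$ in some interval $(s_*,s_*+\eta)$.

On $P$ we have $|\log q_p|\ge c>0$. If (4) vanishes for some $s\in(0,s_*+1]$, then $|\log(\phi^p)'(e)|\ge c/(s_*+1)$. The periodic points satisfying this inequality form a compact set, and each is isolated in $P$. So there are finitely many of them. Hence $P=P_-^s\cup P_+^s$ for $s\in(s_*,s_*+\eta)$, if $\eta$ is small.

For $t\notin P$ we have $(\phi^p)'(e^+(t))\le1\le(\phi^p)'(e^-(t))$. Thus $e^+(t)\in P_-^s$ if $\Sigma_0$ is negative, and $e^-(t)\in P_+^s$ if $\Sigma_0$ is positive. Lemma 4(c) gives $(\mathrm U_s)$.

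For these $s$, the subspace $\mathcal F\cap\operatorname{ran}L_s$ is closed in $\mathcal F$ by Theorem 1(a). We claim that it is proper. Suppose instead that $\mathcal F\subset\operatorname{ran}L_s$, and fix $\sigma\in(s_*,s)$.

Let $c^r$ be the closure of $C^\infty(\mathbb T)$ in $C^r(\mathbb T)$. The operators $M,J,K,B$ preserve smoothness, so they act between the corresponding spaces $c^r$. The space $\mathcal F$ has finite codimension in $C^\infty(\Omega)$. By Proposition 3(b), $N\mathcal F$ has finite codimension in $C^\infty(\mathbb T)$. Also
$$N\mathcal F\subset MC^{s+1}\subset Mc^{\sigma+1}.$$
By $(\mathrm U_\sigma)$, the operator $M:c^{\sigma+1}\to c^\sigma$ is upper semi-Fredholm. Its closed range contains $N\mathcal F$, so it is Fredholm. Hence so is $(I-B)J=M-K$, and $(I-B)c^\sigma$ has finite codimension in $c^\sigma$. Since $0\in\Sigma_\sigma$, this contradicts Lemma 6.

Proper closed subspaces are nowhere dense. Taking a sequence $s\downarrow s_*$ and applying Baire's theorem proves (c). ∎

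## 6. Proof of Theorem 3

We use two consequences of Section 3. Throughout, $j,n,l\ge0$ are integers.

First, the proof of Lemma 1(a) works with $C^l(\mathbb T\times E)$ in place of $C^l(\mathbb T)$, for $l\le k$. So jointly $C^l$ data in (5) give a jointly $C^l$ solution. In particular, $g^\varepsilon=N^\varepsilon f^\varepsilon$ is jointly $C^k$. Also, for $j+n\le k$, the strong derivatives
$$M^{(n)}=\partial_\varepsilon^nM^\varepsilon:C^{j+n+1}\to C^j$$
exist and are strongly continuous in $\varepsilon$.

Second, the set $\{K^\varepsilon h:\varepsilon\in E,\ \|h\|_{j+1}\le1\}$ is relatively compact in $C^j$ for $j\le k$. Indeed, the equicontinuity of (6) and the bound of Lemma 2 are uniform in $\varepsilon$. The operators applied afterwards are strongly continuous in $\varepsilon$, so together they map a compact set into a compact set.

*Uniform invertibility.* At $\varepsilon=0$, the intervals $\Sigma_0,\dots,\Sigma_k$ lie strictly on the same side of $0$. By Lemma 4(a) there is $n\in\mathbb Z$ with $Q_n^j\le\frac14$ for all $j\le k$. For small $\varepsilon$ we still have $Q_n^j\le\frac12$.

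So $M_j^\varepsilon$ and $I-B^\varepsilon$ are Fredholm of index zero, and (12) holds uniformly in $\varepsilon$. Induction on $j$ in (12) gives
$$\|v\|_j\le C\|(I-B^\varepsilon)v\|_j.$$
Thus $(I-B^\varepsilon)^{-1}$ exists on $C^j$ and is uniformly bounded. It is therefore strongly continuous in $\varepsilon$.

Suppose that $\varepsilon_\nu\to0$, $\|h_\nu\|_{j+1}=1$ and $M^{\varepsilon_\nu}h_\nu\to0$ in $C^j$. Then
$$J^{\varepsilon_\nu}h_\nu=(I-B^{\varepsilon_\nu})^{-1}(M^{\varepsilon_\nu}h_\nu-K^{\varepsilon_\nu}h_\nu)$$
has a subsequence converging in $C^j$. So a subsequence of $h_\nu$ converges in $C^{j+1}$ to a non-zero element of $\ker M^0$. This contradicts $\ker L_0=0$.

Hence, for small $\varepsilon_0$, the operators $M_j^\varepsilon$ with $j\le k$ and $\varepsilon\in E$ are uniformly bounded below. They have index zero, so they are invertible, and their inverses are strongly continuous. By (9) there is a unique weak solution. Its trace $h=(M^\varepsilon)^{-1}g^\varepsilon$ belongs to $C(E;C^{k+1})$.

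*Differentiability.* Let $j<k$, $z\in C(E;C^{j+2})$ and $y=Mz\in C^1(E;C^j)$. Divide the identity
$$z(\varepsilon')-z(\varepsilon)=(M^{\varepsilon'})^{-1}\big[y(\varepsilon')-y(\varepsilon)-(M^{\varepsilon'}-M^\varepsilon)z(\varepsilon)\big]$$
by $\varepsilon'-\varepsilon$ and pass to the limit. This gives
$$z\in C^1(E;C^{j+1}),\qquad M\partial_\varepsilon z=\partial_\varepsilon y-M^{(1)}z.\tag{15}$$

We show by induction on $i\le k$ that $h\in C^i(E;C^{k+1-i})$ and
$$M\partial_\varepsilon^ih=\partial_\varepsilon^ig-\sum_{n=1}^i\binom in M^{(n)}\partial_\varepsilon^{i-n}h.\tag{16}$$
The case $i=0$ is proved. Suppose the claim holds up to some $i<k$. For $1\le n\le i$,
$$\partial_\varepsilon^{i-n}h\in C(E;C^{k+1-i+n})\cap C^1(E;C^{k-i+n}).$$
So the right side of (16) lies in $C^1(E;C^{k-i-1})$. Applying (15) with $z=\partial_\varepsilon^ih$ and $j=k-i-1$ gives the claim for $i+1$.

Thus $h$ and $h_t$ are jointly $C^k$ in $(t,\varepsilon)$. By the first observation of this section, applied to (8), the functions $w,w_t,w_x$ are jointly $C^k$ in $(x,t,\varepsilon)$. This proves Theorem 3. ∎
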